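\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\SH}{\texttt{Sort-Hard}}
\newcommand{\PH}{\texttt{Presort-Hard}}
\newcommand{\para}[1]{\par\smallskip\noindent\textsf{\textbf{#1}}\hspace{0.5em}}

\title{Beyond the Presort Hierarchy:\\ Geometric Problems That Are Harder Than Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical $\Omega(n\log n)$ lower bounds of computational geometry come from sorting and its relatives. Often they disappear once the sorting is done: planar convex hulls and, by a recent result of van der Hoog, Rotenberg, Spalding-Jamieson and Wulf, Voronoi diagrams can be computed in $o(n\log n)$ time from sorted coordinates. For other problems, presorting is known not to help. Those proofs fix the sorted orders in advance, and say nothing about an algorithm that computes its own keys.

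We prove that several basic problems are harder than sorting. We grant a randomised Real RAM algorithm $k$ free \emph{sorting rounds}, at times of its choice. In each round it learns the order of all numbers that it has computed so far. We call a problem \SH{} if it needs $\Omega(n\log n)$ time for every constant $k$.

Our main result is that convex hulls in $\R^3$ are \SH{}, even if one only has to decide whether all points are extreme. So are power diagrams, segment intersection detection, offline planar point location, triangulation with prescribed edges, onion layers, and offline nearest-neighbour search. For $k$ up to $\log n/(\log\log n)^3$, all these problems need time $\Omega(n\log n/(k\log k))$. The bounds hold for general algebraic computation trees, with no restriction on the degree of a key or on the number of points it depends on.
\end{abstract}

\section{Introduction}

Convex hulls, Voronoi diagrams, segment intersection detection and many other geometric problems take $\Theta(n\log n)$ time. The lower bounds are obtained by hiding a permutation in the input, and then counting outputs or connected components~\cite{BenOr,PS}. This leaves open whether the geometry is expensive, or only the sorting that is hidden in it.

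For many problems it is the sorting. A planar convex hull takes linear time once the points are sorted~\cite{Andrew}. Aggarwal, Guibas, Saxe and Shor~\cite{AGSS} asked about Voronoi diagrams. For these, one sorted order does not help, while two orders admit decision trees of linear depth~\cite{DL,BM}. Van der Hoog, Rotenberg, Spalding-Jamieson and Wulf~\cite{HRSW} gave an algorithm that builds the diagram from two orders in expected $O(n\sqrt{\log n})$ time. They arranged geometric problems in a \emph{Presort Hierarchy}, whose top class \PH{} holds the problems for which the $x$- and $y$-orders do not help. They placed onion layers and ordered closest pairs in this class. Seidel~\cite{Seidel} had shown that convex hulls in $\R^3$ stay hard after presorting along any constant number of directions.

In these lower bounds the directions are fixed first. The input then hides a permutation where those directions cannot see it. An algorithm that chooses its own keys may still find it: the hard closest-pair instances of~\cite{HRSW}, for example, are solved by sorting $n$ distances. So the known bounds do not answer the following question.

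\begin{quote}
Is there a basic geometric problem of complexity $\Theta(n\log n)$ that stays hard when the algorithm may sort keys of its own choice for free? In particular, do convex hulls in $\R^3$ reduce to sorting?
\end{quote}

\para{Why counting does not suffice.}
One sorting of $n$ keys has $n!$ outcomes. This is as many as a point location instance with $n$ segments and $n$ queries has answers, up to a factor $2^{O(n)}$. So counting leaves gives no superlinear bound. Studying a single leaf gives none either, since the location of a point is certified by two orientation tests. We have to show that the outcome of a sorting says little about the answer, whichever keys are sorted. Appendix~\ref{app:related} covers more related work.

\para{Contribution and results.}
We give the algorithm $k$ free \emph{sorting rounds}. In a round it learns the order of all values that it has computed so far. Before, between and after the rounds it is an ordinary Real RAM, and later keys may depend on earlier outcomes. A problem is \SH{} if it needs $\Omega(n\log n)$ time for every constant $k$. A presorting is a round that comes first, so \SH{} implies \PH{}.

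\begin{theorem}\label{thm:main}
Consider any problem in the upper part of Table~\ref{tab:results}, and a randomised algorithm that solves it on inputs of size at most $n$ with error probability at most $1/3$.
\begin{enumerate}
\item If the algorithm uses at most $k$ sorting rounds, where $2\le k\le\log n/(\log\log n)^3$, then its expected cost on some input is $\Omega\big(n\log n/(k\log k)\big)$.
\item If it may use any number of rounds but pays $n$ for each, then its expected cost on some input is $\Omega\big(n\sqrt{\log n/\log\log n}\big)$.
\end{enumerate}
\end{theorem}

For constant $k$ the bound is tight, because all these problems have $O(n\log n)$-time algorithms. We know of no earlier superlinear lower bound for them against adaptively chosen keys.

Theorem~\ref{thm:main} separates problems that have the same classical complexity. One round speeds up Voronoi diagrams, but no constant number of rounds speeds up their weighted version, power diagrams. One round speeds up finding the nearest neighbour of every point within one set, but not between two sets.

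The theorem has two limits. It does not cover an unbounded sequence of small sortings that each cost only their own length. Also, our inputs need very high precision, so the theorem says nothing about coordinates that fit in a machine word.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem} & \textbf{Bound for constant $k$} & \textbf{Reference}\\ \hline
\multicolumn{3}{|c|}{\textbf{\SH}}\\ \hline
Convex position and convex hull in $\R^3$ & $\Theta(n\log n)$ & Theorem~\ref{thm:hull}\\
Planar power diagram & $\Theta(n\log n)$ & Theorem~\ref{thm:hull}\\
Segment intersection detection & $\Theta(n\log n)$ & Theorem~\ref{thm:segments}\\
Offline planar point location & $\Theta(n\log n)$ & Theorem~\ref{thm:segments}\\
Triangulation with prescribed edges & $\Theta(n\log n)$ & Theorem~\ref{thm:segments}\\
Onion layer decomposition & $\Theta(n\log n)$ & Theorem~\ref{thm:onion}\\
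Offline planar nearest neighbours & $\Theta(n\log n)$ & Theorem~\ref{thm:nn}\\ \hline
\multicolumn{3}{|c|}{\textbf{Faster after one round}}\\ \hline
Planar convex hull & $O(n)$ & \cite{Andrew}\\
Voronoi diagram, nearest-neighbour graph & $O(n\sqrt{\log n})$ expected & \cite{HRSW,LM}\\
Orthogonal segment intersection detection & $O(n\log\log n)$ & \cite{HRSW}\\
Triangulation of a point set & $O(n)$ & \cite{HRSW}\\ \hline
\end{tabular}
\caption{Geometric problems with free sorting rounds. The lower bounds in the upper part are proved here. Convex hulls in $\R^3$ and onion layers were known to be hard for fixed presortings~\cite{Seidel,HRSW}.}
\label{tab:results}
\end{table}

\para{Technique.}
Our input consists of $n$ lines that form clusters at $\Theta(\log n)$ infinitesimal scales, and $n$ query points, each very close to a random line. Around the queries we grow a maximal box in which no comparison changes its outcome. If the box is thin at many queries, then one linear combination of the keys has a gradient that reveals the slopes of all their lines. Gradients are cheap to compute~\cite{BS}, so these slopes lie close to a variety of low degree~\cite{Strassen} and large codimension. Such a variety passes near only a small fraction of all tuples of generic lines. Hence the box is usually wide, and the algorithm has not located most queries.

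\section{Preliminaries}\label{sec:prelim}

\para{Computation trees.}
For a fixed input length, an algorithm is a rooted tree. The \emph{values} at a node are the input numbers and the results computed on the path to it. A node of cost $1$ loads a real constant, applies one of $+,-,\times,/$ to two values, compares two values, or flips a fair coin. Each leaf holds a combinatorial output. Unrolling a Real RAM program~\cite{PS} gives such a tree, and its integer computations become free. We assume that every divisor is compared with zero before it is used, which changes the cost by a constant factor.

\para{Sorting rounds.}
A \emph{test} is an expression $\lambda f+\lambda'f'+\lambda''$, where $f,f'$ are values and $\lambda,\lambda',\lambda''$ are real constants. Every comparison is a test. A \emph{sorting round} is a node of cost $0$ that holds any finite list of tests and branches on all their signs at once. One round can therefore sort any number of lists. It can also round all values in any bounded range to any fixed precision.

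The $k$ rounds cut a path into $k+1$ \emph{phases}, where each round ends its phase. If a path has fewer rounds, its last phases are empty.

\para{Leading terms.}
We use Puiseux series $f=\sum_q f_q\eps^q$ in a variable $\eps$, whose coefficients are functions of other indeterminates. Rational functions are expanded in this form. The \emph{order} $\nu(f)$ is the least $q$ with $f_q\neq0$, and the \emph{leading coefficient} is $\lc(f)=f_{\nu(f)}$. We set $\nu(0)=\infty$, and the order of a vector is the least order of an entry. Differentiating with respect to one of the other indeterminates acts on the coefficients, so it never lowers the order.

\para{Algebraic tools.}
We use three known results. A \emph{program} is a straight-line program with operations $+,-,\times,/$ and arbitrary constants from an algebraically closed field $\F$ of characteristic zero.

\begin{fact}[Baur and Strassen~\cite{BS}]\label{fact:bs}
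If a program of length $s$ computes a rational function, then a program of length $O(s)$ computes all its first partial derivatives, and divides only by values that the first program divides by.
\end{fact}

\begin{fact}[Strassen~\cite{Strassen}, Heintz~\cite{Heintz}; see {\cite[Chapter 8]{BCS}}]\label{fact:deg}
If a program of length $s$ computes a rational map from $\F^a$ to $\F^b$, then the Zariski closure of its image is an irreducible variety of dimension at most $a$ and degree at most $2^s$.
\end{fact}

\begin{fact}[Chardin~\cite{Chardin}]\label{fact:hilbert}
On an irreducible affine variety of dimension $a$ and degree $D$, the polynomials of degree at most $\Delta$ give a space of functions of dimension at most $D\binom{\Delta+a}{a}$.
\end{fact}

\section{Hard Inputs and What a Sorting Round Sees}\label{sec:inputs}

\para{Nested lines.}
Let $g=2^{29}$, $r=g^{16}$ and $n=r^L$, so that $L=\Theta(\log n)$. Take the complete $r$-ary tree of depth $L$ and number its leaves $1,\dots,n$ from left to right. We write $u|l$ for the ancestor of a node $u$ at depth $l$. A leaf is specified by $L$ \emph{digits}, which name the child taken at each depth.

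Every node $u$ other than the root has four indeterminates $a_u,b_u,a'_u,b'_u$. Let $\theta$ be the list of all of them. A node $u$ of depth $d$ defines a line in $\R^3$ by
\[
(A_u,B_u,A'_u,B'_u)=\sum_{l=1}^{d}\eps^l\,(a_{u|l},b_{u|l},a'_{u|l},b'_{u|l}),
\qquad
\ell_u(x)=(x,\;A_ux+B_u,\;A'_ux+B'_u).
\]
An \emph{assignment} is any map $\sigma$ from $[n]$ to the leaves. With further indeterminates $s_i,\rho_i,\rho'_i$, it defines the \emph{queries}
\[
q_i(\sigma)=\ell_{\sigma(i)}(s_i)+\eps^{L+1}(0,\rho_i,\rho'_i),\qquad i\in[n].
\]
We call $\theta,s,\rho,\rho'$ the \emph{parameters}. The input $X(\sigma)$ consists of the queries and of $O(n)$ \emph{auxiliary numbers}. These are arbitrary elements of $\R(\theta,\eps)$ that do not depend on $\sigma$, such as coordinates of points on the lines.

A \emph{move} of query $i$ adds to it a vector $(0,\delta,\delta')$ of order at least $L$, whose entries are rational in $\eps$ and the parameters. We fix one move for every pair $(\sigma,i)$, and call the resulting input $X^i(\sigma)$.

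\para{Real inputs.}
Fix finitely many finite trees without coin flips. On the inputs $X(\sigma)$ and $X^i(\sigma)$, their tests give finitely many rational functions of $\eps$ and the parameters. Write each nonzero one, and each nonzero input number, as a quotient of polynomials in $\eps$. Choose real values for the parameters at which the lowest coefficient of every numerator and denominator is nonzero. This is possible inside any prescribed open set. Then choose a real $\eps>0$ so small that each function has the sign of its leading coefficient.

We now have real inputs with the following property: \emph{if a test has the same leading coefficient on two inputs, then it has the same outcome on both.} Orders and leading coefficients always refer to the formal expressions.

Our main technical result is that a cheap tree fails to notice most moves.

\begin{theorem}\label{thm:blind}
There is a constant $c>0$ with the following property for all large $n=r^L$. Let $2\le k\le\log n/(\log\log n)^{5/2}$. Consider a tree without coin flips in which every path has at most $k$ rounds and cost at most $T\le c\,n\log n/(k\log k)$. Then for all but a $4^{-n}$ fraction of the assignments $\sigma$, there are at least $19n/20$ indices $i$ for which $X(\sigma)$ and $X^i(\sigma)$ reach the same leaf.
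\end{theorem}

We fix such a tree until the end of Section~\ref{sec:lower}.

\subsection{Safe boxes}

Fix $\sigma$ and an initial part of the path of $X(\sigma)$. Every value $f$ on it is a rational function of the query coordinates $(x_i,y_i,z_i)$, with coefficients in $\R(\theta,\eps)$. By carrying numerators and denominators along, we write $f=N_f/D_f$ for polynomials $N_f$ and $D_f\ne0$. One program of length $O(T+n)$ computes all $f$ and all $D_f$ from the input. A test $\lambda f+\lambda'f'+\lambda''$ has denominator $D_fD_{f'}$ and a corresponding numerator.

Let $\mathcal P$ consist of all $D_f$ and of the nonzero numerators of all tests on this part of the path, including the tests in rounds. Take new indeterminates $\eta_i,\eta'_i$ and a vector $t\in\Q^n$. For a function $G$ of the queries, let $\widehat G$ be its value at the points
\begin{equation}\label{eq:hat}
\widehat q_i=q_i(\sigma)+\eps^{t_i}(0,\eta_i,\eta'_i).
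\end{equation}
These are generic points of a box with radii $\eps^{t_i}$. For $P\in\mathcal P$, the Taylor expansion reads
\[
\widehat P=\sum_\alpha c_\alpha\,\eps^{\alpha\cdot t}\prod_i\eta_i^{\alpha_i}{\eta'_i}^{\alpha'_i},
\qquad\text{where }\alpha\cdot t=\sum_i(\alpha_i+\alpha'_i)\,t_i .
\]
The $c_\alpha$ do not depend on $t$ or on the new indeterminates. We have $c_0\neq0$, because the coordinates of the $q_i(\sigma)$ are algebraically independent over $\R(\theta,\eps)$. We call $t$ \emph{safe} if
\begin{equation}\label{eq:safe}
\nu(c_\alpha)+\alpha\cdot t\ \ge\ \nu(c_0)\qquad\text{for all }P\in\mathcal P\text{ and all }\alpha\text{ with }c_\alpha\ne0.
\end{equation}
Query $i$ is \emph{seen at $t$} if there is a test or a denominator $G$ such that $\lc(\widehat G)$ depends on $\eta_i$ or $\eta'_i$.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(a)] The safe vectors are the rational points of a rational polyhedron. Raising a coordinate preserves safety, and $(L+1,\dots,L+1)$ is safe.
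\item[(b)] Let $t$ be safe. Displace each query $i$ by a vector $(0,\delta_i,\delta'_i)$ of order greater than $t_i$. Then every test on this part of the path keeps its leading coefficient.
\item[(c)] If $t$ is safe and every decrease of $t_i$ alone makes it unsafe, then query $i$ is seen at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditions~\eqref{eq:safe} are finitely many integer inequalities with nonnegative coefficients. Distinct monomials in $\eta,\eta'$ cannot cancel, so $\nu(\widehat P)=\min_\alpha(\nu(c_\alpha)+\alpha\cdot t)$. If all $t_i=L+1$, then $\widehat P$ arises from $c_0$ by substituting $\rho+\eta$ for $\rho$ and $\rho'+\eta'$ for $\rho'$. This preserves the order, so~\eqref{eq:safe} holds.

(b) In the Taylor expansion of each $P\in\mathcal P$, all terms with $\alpha\ne0$ now have order greater than $\nu(c_0)$. So all numerators and denominators keep their leading coefficients.

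(c) Some inequality with $\alpha_i+\alpha'_i>0$ is tight, say for $P$. The coefficient $\lc(\widehat P)$ has one monomial for each tight $\alpha$, so it depends on $\eta_i$ or $\eta'_i$. If some $\lc(\widehat D_f)$ depends on one of these variables, we are done. Otherwise $P$ is the numerator of a test. The leading coefficient of that test is $\lc(\widehat P)$ divided by a function free of $\eta_i$ and $\eta'_i$.
\end{proof}

\subsection{The digits that determine a phase}

For each $\sigma$ we define depth vectors $d^0,\dots,d^{k+1}\in\{0,\dots,L\}^n$. The aim is that the first $d^j_i$ digits of each $\sigma(i)$ determine the first $j$ phases.

Let $d^0=0$. Given $d=d^{j-1}$, we consider safety for the path of $X(\sigma)$ up to the end of phase $j$. Start with $J_{j,0}=[n]$, and do the following for $h=1,2,\dots$
\begin{itemize}
\item Keep the coordinates of $t$ outside $J_{j,h-1}$ fixed. Choose the others so as to minimise $\sum_it_i$, subject to safety and to $d_i+h\le t_i\le L+1$. Call the result $t^{j,h}$.
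\item Let $J_{j,h}=\{i\in J_{j,h-1}: t^{j,h}_i>d_i+h\}$.
\end{itemize}
Every $i\in J_{j,h-1}$ has $d_i+h\le L+1$. Setting these coordinates to $L+1$ gives a safe vector by Lemma~\ref{lem:safe}(a). So each linear program is feasible and has a rational optimum. The set $J_{j,L+1}$ is empty. With $t$ the final vector, we let $d^j_i=\min(t_i,L)$.

\begin{lemma}\label{lem:depth}
\begin{enumerate}
\item[(a)] Every $i\in J_{j,h}$ is seen at $t^{j,h}$ and satisfies $d^{j-1}_i+h<t^{j,h}_i\le L+1$. All other coordinates of $t^{j,h}$ are integers in $[L+1]$.
\item[(b)] $\sum_i(d^j_i-d^{j-1}_i)\le n+\sum_{h=1}^L|J_{j,h}|$.
\item[(c)] If $\sigma'(i)$ and $\sigma(i)$ share their first $d^j_i$ digits for all $i$, then $X(\sigma')$ follows the path of $X(\sigma)$ through the first $j$ phases.
\item[(d)] If $d^{k+1}_i<L$, then $X^i(\sigma)$ reaches the same leaf as $X(\sigma)$.
\end{enumerate}
\end{lemma}

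\begin{proof}
A coordinate in $J_{j,h}$ is above its lower limit, so only safety keeps it from decreasing. It is therefore seen, by Lemma~\ref{lem:safe}(c). A coordinate that leaves at step $h$ stays at the integer $d_i+h$. This gives (a) and (b).

In (c), query $i$ is either not displaced, or $d^j_i=t_i<L$ and it is displaced by a vector of order at least $t_i+1$. In (d), only query $i$ is displaced, by a vector of order at least $L>t_i$. In both cases Lemma~\ref{lem:safe}(b) applies.
\end{proof}

\section{A Lower Bound for Trees with Sorting Rounds}\label{sec:lower}

We now show that the sets $J_{j,h}$ are small for almost all $\sigma$. The proof runs the same computation on four independent copies of the lines.

Let $\F$ be the field of Puiseux series in $\eps$ over an algebraically closed field that contains $\R$ and four independent copies of all parameters and of $\eta,\eta'$. The field $\F$ is algebraically closed. For a node $u$, let $\gamma_u\in\F^{16}$ list the four copies of $(a_u,b_u,a'_u,b'_u)$. If $u$ has depth $d$, let
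\[
\Gamma_u=\sum_{l=1}^d\eps^l\gamma_{u|l}.
\]
This vector lists the four copies of $(A_u,B_u,A'_u,B'_u)$. A vector $\zeta\in\F^{16}$ \emph{approximates} $u$ if $\nu(\zeta-\Gamma_u)>d$. In Section~\ref{sec:aux} we prove the following.

\begin{theorem}\label{thm:aux}
Let $v_1,\dots,v_m$ be nodes of depth at most $L-h$, where $h\geq1$. Let $\Phi$ be a rational map from $\F^{14m}$ to $(\F^{16})^m$, computed by a program of length $s$. Consider the tuples $(u_1,\dots,u_m)$ in which $u_i$ is a descendant $h$ levels below $v_i$. Call such a tuple \emph{attained} if there is a point $\xi$, at which the program is defined, such that the $i$th block of $\Phi(\xi)$ approximates $u_i$ for every $i$. Then at most $2^{s+28m}(r/2)^{hm}$ of the $r^{hm}$ tuples are attained.
\end{theorem}

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for $B=C(T+n\log L)$, all but a $4^{-n}$ fraction of the assignments satisfy $h\,|J_{j,h}|\le B$ for all $j$ and $h$.
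\end{lemma}

\begin{proof}
Suppose that $\sigma$ violates the bound for some $j$ and $h$. Write $J=J_{j,h}$, $m=|J|$, $d=d^{j-1}$ and $t=t^{j,h}$. We call the digits $d_i+1,\dots,d_i+h$ of $\sigma(i)$, for $i\in J$, \emph{special}. They exist because $d_i+h<t_i\le L+1$. We will show that the other digits and a short description leave few possibilities for the $hm$ special digits.

\para{One function that sees all of $J$.}
For each $i\in J$, Lemma~\ref{lem:depth}(a) gives a test or denominator $G_i$, and a variable $\eta^*_i\in\{\eta_i,\eta'_i\}$, with $\partial\lc(\widehat G_i)/\partial\eta^*_i\ne0$. Put
\[
F=\sum_{i\in J}\kappa_i\,\eps^{-\nu(\widehat G_i)}\,G_i
\]
for real numbers $\kappa_i$. Then $\nu(\widehat F)\ge0$, and the coefficient of $\eps^0$ in $\widehat F$ is $\sum_i\kappa_i\lc(\widehat G_i)$. For each $i$, the derivative of this coefficient by $\eta^*_i$ vanishes only for $\kappa$ in a proper subspace. We choose $\kappa$ outside these subspaces and obtain
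\begin{equation}\label{eq:orders}
\nu\big(\partial\widehat F/\partial\eta^*_i\big)=0
\quad\text{and}\quad
\nu\big(\partial\widehat F/\partial s_i\big)\ge0
\qquad\text{for all }i\in J.
\end{equation}
Up to an additive constant, $F=\sum_{f\in S}\lambda_ff$ for a set $S$ of at most $2m$ values and denominators. The coefficients $\lambda_f$ involve only real numbers and powers of $\eps$. In particular they involve no parameter.

\para{The gradient reveals the lines.}
Fix $i\in J$ and drop the index $\sigma(i)$ from $A,B,A',B'$. Suppose that $\eta^*_i=\eta_i$; the other case is symmetric. Let $F_x,F_y,F_z$ be the partial derivatives of $F$ by the coordinates of query $i$, evaluated at the points~\eqref{eq:hat}. The chain rule gives
\[
\partial\widehat F/\partial\eta_i=\eps^{t_i}F_y
\quad\text{and}\quad
\partial\widehat F/\partial s_i=F_x+AF_y+A'F_z .
\]
By~\eqref{eq:orders}, $\nu(F_y)=-t_i$. Hence the estimate
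\[
\widetilde A=-(F_x+A'F_z)/F_y
\]
satisfies $\nu(\widetilde A-A)\ge t_i$. Write $\widehat q_i=(s_i,y,z)$. Since $t_i\le L+1$, the vector
\begin{equation}\label{eq:estimate}
\big(\widetilde A,\ \ y-\widetilde As_i,\ \ A',\ \ z-A's_i\big)
\end{equation}
differs from $(A,B,A',B')$ by a vector of order at least $t_i>d_i+h$. It has four entries, but each query contributes only three unknowns to it, namely $y$, $z$ and $A'$.

\para{Four copies.}
Replace all indeterminates by their first, second, third or fourth copy. Each replacement preserves orders and leaves the $\lambda_f$ unchanged. So the estimates hold in all four copies with the same coefficients $\lambda_f$.

Let $\Phi$ be the following map. Its arguments are the at most $2m$ coefficients $\lambda_f$ and, for each $i\in J$ and each copy, the three unknowns above. After adding dummy arguments, there are $2m+12m=14m$ of them. Its output consists of the vectors~\eqref{eq:estimate} for all $i\in J$ and all copies. The copies of the auxiliary numbers, of the $s_i$, and of the points $\widehat q_i$ with $i\notin J$ enter as constants.

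By Fact~\ref{fact:bs}, a program of length $O(T+n)$ computes $\Phi$. It is defined at the true values of its arguments. Indeed, a nonzero function of the queries does not vanish at the points~\eqref{eq:hat}, and the only further divisors have order $-t_i$. At these arguments, the block of $\Phi$ for query $i$ approximates the node $\sigma(i)|(d_i+h)$. So the special digits form an attained tuple below the nodes $v_i=\sigma(i)|d_i$.

\para{Counting.}
We enumerate the violating assignments by making the following choices in order.
\begin{enumerate}
\item Choose $j$, $h$, $J$, $d$, the integers $t_i$ for $i\notin J$, and the variables $\eta^*_i$. There are $2^{O(n\log L)}$ choices.
\item Choose all digits that are not special. There are $r^{nL-hm}$ choices. They determine the nodes $v_i$ and the points $\widehat q_i$ for $i\notin J$. By Lemma~\ref{lem:depth}(c), they also determine the path through the first $j-1$ phases.
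\item Choose the outcomes of the ordinary comparisons in phase $j$. There are at most $3^T$ choices. They determine all values computed up to the end of phase $j$. The outcome of the round that ends this phase is not needed.
\item Choose the set $S$. There are $2^{O(T+n)}$ choices. Now $\Phi$ is determined.
\item Choose the special digits. By Theorem~\ref{thm:aux}, there are at most $2^{O(T+n)}(r/2)^{hm}$ choices.
\end{enumerate}
Since $hm>B$, there are at most $2^{O(T+n\log L)}\,2^{-B}\,r^{nL}$ violating assignments. There are $r^{nL}$ assignments in total, so a large enough $C$ gives the lemma.
\end{proof}

The proof never records which pairs of keys were compared. That would cost $\Theta(\log n)$ bits per pair. It records only the set $S$, and leaves the pairing to the free coefficients $\lambda_f$. The four copies make up for the dimensions that these coefficients add.

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
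The range of $k$ gives $n\log L=o(n\log n/(k\log k))$. So, for any fixed $c'\in(0,1)$, a small enough $c$ ensures that $n\le B\le c'nL/(k\log k)$ for all large $n$.

Let $\sigma$ satisfy the bound of Lemma~\ref{lem:count}. By Lemma~\ref{lem:depth}(b),
\[
\sum_id^{k+1}_i\ \le\ (k+1)\Big(n+\sum_{h=1}^L\min(n,B/h)\Big)\ \le\ (k+1)\,B\,\big(3+\ln(nL/B)\big).
\]
The right-hand side increases with $B$ for $B\le nL$. It is therefore at most
\[
\frac{(k+1)\,c'}{k\log k}\Big(3+\ln\frac{k\log k}{c'}\Big)\,nL,
\]
which is at most $nL/20$ for all $k\geq2$ if $c'$ is small enough. So at most $n/20$ indices have $d^{k+1}_i=L$. Lemma~\ref{lem:depth}(d) applies to all the others.
\end{proof}

\section{Nested Points on a Variety of Low Degree}\label{sec:aux}

This section proves Theorem~\ref{thm:aux} by the polynomial method. We first build polynomials of low degree that tell the descendants of a node apart, even from approximations.

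\begin{lemma}\label{lem:indicator}
Let $v$ be a node. For each descendant $u$ that lies $h$ levels below $v$, there is a polynomial $p_u$ on $\F^{16}$ of degree at most $(16g)^h$ with the following property. Suppose that $\zeta$ approximates a descendant $u'$ that lies $h$ levels below $v$. Then $\nu(p_u(\zeta)-1)>0$ if $u'=u$, and $\nu(p_u(\zeta))>0$ otherwise.
\end{lemma}

\begin{proof}
Let $e=16(g-1)$. Polynomials of degree at most $e$ can take arbitrary values on the grid $[g]^{16}$, which has $r$ points. This says that some minor of the evaluation matrix is nonzero, so it also holds for $r$ points with algebraically independent coordinates. Hence every node $w$ other than the root has a polynomial $\chi_w$ of degree at most $e$, with coefficients free of $\eps$, such that $\chi_w(\gamma_w)=1$ and $\chi_w(\gamma_{w'})=0$ for all siblings $w'$ of $w$.

Let $v$ have depth $d$, and let $v=u_0,u_1,\dots,u_h=u$ be the path to $u$. With $M=e+2\le16g$, define
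\[
p_u(\zeta)=\prod_{l=1}^h\chi_{u_l}\!\left(\frac{\zeta-\Gamma_{u_{l-1}}}{\eps^{d+l}}\right)^{M^{h-l}} .
\]
Its degree is at most $e\sum_{l=1}^hM^{h-l}<M^h$.

Let $u'_0,\dots,u'_h$ be the path from $v$ to $u'$. Whenever $u'_{l-1}=u_{l-1}$, the argument of the $l$th factor equals $\gamma_{u'_l}$ plus an error of positive order. If $l<h$, this error has order at least $1$. So for $u'=u$, every factor is $1$ plus a term of positive order.

Otherwise, let the paths first differ at step $l_0$. The earlier factors have order $0$. If $l_0=h$, the last factor has positive order and we are done. If $l_0<h$, then factor $l_0$ has order at least $M^{h-l_0}$. For $l>l_0$, the argument has order at least $-(l-l_0)$, so factor $l$ has order at least $-e(l-l_0)M^{h-l}$. In total,
\[
\nu(p_u(\zeta))\ \ge\ M^{h-l_0}\Big(1-e\sum_{j\ge1}jM^{-j}\Big)\ =\ M^{h-l_0}\Big(1-\frac{e(e+2)}{(e+1)^2}\Big)\ >\ 0. \qedhere
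\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Let $N$ be the number of attained tuples, and let $E=(16g)^h$. For each attained tuple $\mathbf u=(u_1,\dots,u_m)$, pick a point $\zeta^{\mathbf u}$ in the image of $\Phi$ that attains it. Define
\[
p_{\mathbf u}(\zeta_1,\dots,\zeta_m)=\prod_{i=1}^mp_{u_i}(\zeta_i).
\]
This polynomial has degree at most $mE$. By Lemma~\ref{lem:indicator}, the $N\times N$ matrix $\big(p_{\mathbf u}(\zeta^{\mathbf u'})\big)$ is the identity plus entries of positive order. Its determinant has order $0$, so it is nonzero. The $p_{\mathbf u}$ are therefore linearly independent as functions on the image of $\Phi$. Facts~\ref{fact:deg} and~\ref{fact:hilbert} give
\[
N\ \le\ 2^s\binom{mE+14m}{14m}\ \le\ 2^s(4E)^{14m}\ =\ 2^{s+28m}\big((16g)^{14}\big)^{hm}.
\]
Finally, $(16g)^{14}=2^{56}r/g^2\le r/2$.
\end{proof}

\section{Showing Sort-Hardness}\label{sec:apps}

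It remains to find problems whose answer changes under a move. We prescribe the parameters as follows. If $u$ is the $j$th child of its parent, let
\[
a_u=a'_u=0\quad\text{and}\quad b_u=j .
\]
A first child has $b'_u=0$. If $u^+$ is the next sibling of $u$, let $b'_{u^+}=b'_u+\mathrm{last}(u)+\frac12$, where $\mathrm{last}(u)$ is the number of the last leaf below $u$. Finally, let $s_i=i/(n+1)$, $\rho_i=1$ and $\rho'_i=-1$.

The real parameter values are taken from a sufficiently small neighbourhood of these numbers. In geometric estimates, $O(\cdot)$ refers to $\eps\to0$ with everything else fixed.

\begin{lemma}\label{lem:criterion}
Suppose that $O(n)$ arithmetic operations turn the inputs $X(\sigma)$ and $X^i(\sigma)$ into instances of size $O(n)$ of some problem. Suppose also that, for every permutation $\sigma$ and all but at most one $i$, these two instances have no correct output in common when $\eps$ is small enough. Then Theorem~\ref{thm:main} holds for this problem.
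\end{lemma}

\begin{proof}
Take the largest $n=r^L$ for which the instances fit the given input size. This loses a constant factor. Let the algorithm have expected cost at most $T$ on every input, and abort it when its cost exceeds $10T$. The error probability is then at most $1/3+1/10<0.45$. Fixing the coins gives finitely many finite trees, to which we prepend the $O(n)$ operations. We choose real inputs for these trees as in Section~\ref{sec:inputs}.

Pick a random permutation $\sigma$ and a random index $i$. Present $X(\sigma)$ or $X^i(\sigma)$, each with probability $1/2$. Suppose that the trees satisfy the hypothesis of Theorem~\ref{thm:blind}. For each tree, the exceptional assignments make up at most a fraction $4^{-n}n^n/n!=o(1)$ of the permutations. So with probability at least $19/20-o(1)$, the tree gives the same output on both inputs and is wrong on one of them. Its error probability is at least $0.475-o(1)$, a contradiction. This proves the first part of Theorem~\ref{thm:main}.

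For the second part, we may assume that $T\le n\sqrt{\log n}$. The aborted algorithm has at most $k=O(1+T/n)$ rounds. The argument above gives $(T+n)\,k\log k=\Omega(n\log n)$, and hence $T=\Omega(n\sqrt{\log n/\log\log n})$.
\end{proof}

\subsection{Convex Hulls in $\R^3$ and Power Diagrams}

\begin{theorem}\label{thm:hull}
Theorem~\ref{thm:main} holds for deciding whether all points of a set in $\R^3$ are vertices of its convex hull. Hence it holds for computing the hull. It also holds for planar power diagrams.
\end{theorem}

\begin{proof}
The instance consists of the queries and of the points $\ell_w(0)$ and $\ell_w(1)$ for all leaves $w$. For a leaf with number $w$, the affine function
\[
H_w(x,y,z)=(z-A'_wx-B'_w)-w\,(y-A_wx-B_w)
\]
vanishes on $\ell_w$. Let $w'$ be another leaf, and let $u=w|l$ and $u'=w'|l$ be the first ancestors that differ. The prescribed parameters satisfy
\[
(b'_{u'}-b'_u)-w\,(b_{u'}-b_u)\ \ge\ \tfrac12 .
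\]
Indeed, each step between consecutive siblings on the way from $u$ to $u'$ contributes at least $\frac12$. For nearby parameters and small $\eps$, it follows that $H_w(\ell_{w'}(x))\ge\eps^L/4$ for all $x\in[0,1]$.

Let $\sigma$ be a permutation and $\sigma(i)=w$. Then $H_w(q_i)=\eps^{L+1}(\rho'_i-w\rho_i)<0$, while $H_w$ is positive on all other queries. So $q_i$ is the unique minimiser of $H_w$. Similarly, $\ell_w(0)$ is the unique minimiser of $H_w+\eps^{L+1/2}x$, and $\ell_w(1)$ is the unique minimiser of $H_w+\eps^{L+1/2}(1-x)$. All $3n$ points are therefore vertices of the lower hull.

The move takes $q_i$ to $\ell_w(s_i)$, which lies between $\ell_w(0)$ and $\ell_w(1)$ and is not a vertex. Lemma~\ref{lem:criterion} applies.

For power diagrams, turn each point $(x,y,z)$ into a site $(x,y)$ of weight $x^2+y^2-z$. The cell of a site has nonempty interior exactly when its point is a vertex of the lower hull~\cite{Aurenhammer}. So the move changes the diagram.
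\end{proof}

\subsection{Segments in the Plane}

From now on we ignore the $z$-coordinate. Over any fixed bounded range of $x$, the lines $\ell_1,\dots,\ell_n$ are disjoint and ordered from bottom to top, with vertical gaps of at least $\eps^L/2$. Query $q_i$ lies $\rho_i\eps^{L+1}$ above $\ell_{\sigma(i)}$. The \emph{flip} is the move that puts it the same distance below this line.

\begin{theorem}\label{thm:segments}
Theorem~\ref{thm:main} holds for each of the following problems:
\begin{enumerate}
\item deciding whether any two of $n$ segments intersect;
\item finding, for each of $n$ points, the segment directly below it among $n$ disjoint segments, even if these span a common slab and are given in sorted order;
\item computing any triangulation of a point set that contains prescribed non-crossing edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $e_w$ be the part of $\ell_w$ with $0\le x\le1$. We apply Lemma~\ref{lem:criterion} with the flip.

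For the first problem, add a vertical segment of length $3\eps^{L+1}$ above each query, starting at the query. This length is an auxiliary number. No two segments intersect. After the flip, the segment of $q_i$ crosses $e_{\sigma(i)}$.

For the second problem, $e_{\sigma(i)}$ is directly below $q_i$ before the flip, and above it afterwards.

For the third problem, prescribe the edges $e_w$, and let $w=\sigma(i)<n$. Then $q_i$ is the only point inside the trapezoid between $e_w$ and $e_{w+1}$. Every triangulation joins it to at least three corners, and thus to an endpoint of $e_{w+1}$. After the flip, that edge crosses $e_w$.
\end{proof}

\subsection{Onion Layers}

The next result strengthens the corresponding theorem of~\cite{HRSW}, from fixed presortings to sorting rounds.

\begin{theorem}\label{thm:onion}
Theorem~\ref{thm:main} holds for computing the onion layer decomposition.
\end{theorem}

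\begin{proof}
For $j\in[n]$, let $\Delta_j$ be the following triangle. Two of its vertices lie on $\ell_{n+1-j}$, at $x=-1+\frac{j}{2n}$ and at $x=2-\frac{j}{2n}$. The third is $(\frac12,-(n+1-j))$. The instance consists of these vertices and the queries.

For small $\eps$, the interior of $\Delta_j$ contains all later triangles and all queries assigned to lower lines. The query assigned to $\ell_{n+1-j}$ lies just above the top edge of $\Delta_j$. By induction, layer $j$ consists of this query and the three vertices of $\Delta_j$. Flipping the query leaves the earlier layers unchanged and puts it inside $\Delta_j$, so it leaves layer $j$. Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Offline Nearest Neighbours}

\begin{theorem}\label{thm:nn}
Theorem~\ref{thm:main} holds for finding, for each of $n$ query points in the plane, the nearest of $n$ sites.
\end{theorem}

\begin{proof}
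We place a point $p_u$ on the line $\ell_u$ of every node. The root gets the origin. For a child $u$ of $v$, let $p_u$ be the intersection of $\ell_u$ with the normal to $\ell_v$ through $p_v$. These points are rational in $\theta$ and $\eps$. The sites are the points of the leaves.

We claim that $p_w$ is the site nearest to a query $q$ with $x$-coordinate $s$ that is assigned to $w$. Let $w'$ be another leaf. Let $u=w|l$ and $u'=w'|l$ be the first ancestors that differ, and let $v$ be their parent. Use orthonormal coordinates with origin $p_v$ and first axis $\ell_v$. In these coordinates,
\[
q=\big(O(1),\ \eps^l(a_us+b_u)+O(\eps^{l+1})\big)
\quad\text{and}\quad
p_u=\big(0,\ \eps^lb_u+O(\eps^{l+1})\big).
\]
Each further step from $p_u$ to $p_w$ has length $O(\eps^{l+1})$, and its direction is within angle $O(\eps^l)$ of the second axis. So $p_w=\big(O(\eps^{2l+1}),\ \eps^lb_u+O(\eps^{l+1})\big)$. The same holds for $p_{w'}$ with $b_{u'}$ in place of $b_u$. Therefore
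\[
\|q-p_{w'}\|^2-\|q-p_w\|^2=\eps^{2l}\big((a_us+b_u-b_{u'})^2-(a_us)^2\big)+O(\eps^{2l+1}).
\]
This is positive, since $a_u$ is close to $0$ and $b_u-b_{u'}$ is close to a nonzero integer.

The move reassigns $q_i$ to a sibling of $\sigma(i)$. It has order $L$ and changes the nearest site, so Lemma~\ref{lem:criterion} applies.
\end{proof}

Theorems~\ref{thm:hull}--\ref{thm:nn} together prove Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}

Three questions remain.

First, does a superlinear bound hold when the algorithm may sort arbitrarily often, and pays only $m$ for sorting $m$ keys? Our proof allows every round to exploit the degree of the whole computation again, so it gives nothing for $\log n$ or more rounds.

Second, what is the right dependence on $k$? We know of no algorithm for which $k$ rounds save a factor close to $k$. It is possible that $\Omega(n\log n)$ holds for a growing number of rounds.

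Third, how much precision does the separation need? Our $\eps$ is chosen after the algorithm and may be extremely small. Some dependence on precision is unavoidable, since point location and convex hulls in $\R^3$ have $o(n\log n)$-time algorithms on the Word RAM~\cite{CP}.

\begin{thebibliography}{99}\small
\bibitem{AGSS} A.~Aggarwal, L.~J. Guibas, J.~Saxe and P.~W. Shor. A linear-time algorithm for computing the Voronoi diagram of a convex polygon. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Promise} S.~Aghamolaei, K.~Buchin, T.~M. Chan, J.~Conradi, I.~van der Hoog, V.~Keikha, J.~M. Phillips and B.~Raichel. Computing planar convex hulls with a promise. arXiv:2605.03904, 2026.
\bibitem{Andrew} A.~M. Andrew. Another efficient algorithm for convex hulls in two dimensions. \emph{Inform. Process. Lett.} 9, 1979.
\bibitem{Aurenhammer} F.~Aurenhammer. Power diagrams: properties, algorithms and applications. \emph{SIAM J. Comput.} 16, 1987.
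\bibitem{BS} W.~Baur and V.~Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22, 1983.
\bibitem{BenOr} M.~Ben-Or. Lower bounds for algebraic computation trees. \emph{STOC}, 1983.
\bibitem{BP} E.~Bombieri and J.~Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.} 59, 1989.
\bibitem{BM} K.~Buchin and W.~Mulzer. Delaunay triangulations in $O(\mathrm{sort}(n))$ time and more. \emph{J. ACM} 58, 2011.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{CP} T.~M. Chan and M.~P\u{a}tra\c{s}cu. Transdichotomous results in computational geometry, II: offline search. arXiv:1010.1948, 2010.
\bibitem{Chardin} M.~Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France} 117, 1989.
\bibitem{CLV} A.~Chattopadhyay, S.~Lovett and M.~Vinyals. Equality alone does not simulate randomness. \emph{CCC}, 2019.
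\bibitem{DL} H.~Djidjev and A.~Lingas. On computing Voronoi diagrams for sorted point sets. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.
\bibitem{Erickson} J.~Erickson. Lower bounds for linear satisfiability problems. \emph{Chicago J. Theoret. Comput. Sci.}, 1999.
\bibitem{Grigoriev} D.~Grigoriev. Randomized complexity lower bound for arrangements and polyhedra. \emph{Discrete Comput. Geom.} 21, 1999.
\bibitem{GKMS} D.~Grigoriev, M.~Karpinski, F.~Meyer auf der Heide and R.~Smolensky. A lower bound for randomized algebraic decision trees. \emph{STOC}, 1996.
\bibitem{Heintz} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24, 1983.
\bibitem{HRSW} I.~van der Hoog, E.~Rotenberg, J.~Spalding-Jamieson and L.~Wulf. The Presort Hierarchy for geometric problems. arXiv:2602.08843, 2026.
\bibitem{LM} M.~L\"offler and W.~Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. \emph{SIAM J. Comput.} 41, 2012.
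\bibitem{PS} F.~P. Preparata and M.~I. Shamos. \emph{Computational Geometry: An Introduction}. Springer, 1985.
\bibitem{Seidel} R.~Seidel. A method for proving lower bounds for certain geometric problems. In \emph{Computational Geometry}, North-Holland, 1985.
\bibitem{Strassen} V.~Strassen. Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. \emph{Numer. Math.} 20, 1973.
\end{thebibliography}

\appendix
\section{Further related work}\label{app:related}

On the Word RAM, Buchin and Mulzer~\cite{BM} reduce planar Delaunay triangulations to sorting, and L\"offler and Mulzer~\cite{LM} make this reduction deterministic. Chan and P\u{a}tra\c{s}cu~\cite{CP} treat offline point location as a two-dimensional analogue of sorting. They solve it, and convex hulls in $\R^3$, in randomised time $n\,2^{O(\sqrt{\log\log n})}$ for integer coordinates. Aghamolaei et al.~\cite{Promise} study planar convex hulls under a different promise on the order of the input.

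Several ingredients of our proof have precedents. Infinitesimal adversaries were used by Erickson~\cite{Erickson}, and leading terms by Grigoriev, Karpinski, Meyer auf der Heide and Smolensky~\cite{GKMS}. Combining derivatives with the degree bound is due to Baur and Strassen~\cite{BS}, and Grigoriev~\cite{Grigoriev} applied this combination to randomised computation trees. Those tree lower bounds charge for every comparison. Counting points on a variety by the rank of an evaluation matrix is in the spirit of the determinant method~\cite{BP}. Finally, communication complexity has an analogous phenomenon: Chattopadhyay, Lovett and Vinyals~\cite{CLV} show that an equality oracle does not make testing an integer inner product easy.

\end{document}
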